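\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hl}{H_{\mathrm{loc}}}
\newcommand{\Hc}{H_{\mathrm{cor}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
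\newtheorem{observation}{Observation}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Optimal Redundancy for Localized Deletions\\ in Short and Long Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study binary codes that correct any number of deletions inside one window of length $k$ at an unknown position. For messages of length $n$ and every $k\le n/2$, we construct efficient codes with redundancy $\log n+2k+O(\log k)$. For $k\ge\log n$, a second efficient construction has redundancy $3k/2+O(\sqrt{k\log n}+k^2/n)$. We prove a matching converse: if $k\to\infty$ and $k=o(n)$, every code needs $(3/2-o(1))k$ redundant bits. Hence the optimal redundancy is asymptotic to $\log n$ when $k\ll\log n$ and to $3k/2$ when $\log n\ll k\ll n$. For a burst of at most $k$ consecutive deletions we obtain redundancy $\log n+k+O(\log k)$, which is optimal up to the last term for all $k\le n/2$.
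\end{abstract}

\section{Introduction}
In file synchronization and in DNA-based storage, deletions tend to cluster. The model of \emph{localized deletions} captures this by letting the channel choose a window of $k$ consecutive bits and delete any subset of them. A \emph{burst} is the special case in which the deleted bits are adjacent. This paper asks how the redundancy needed to protect $n$ message bits depends jointly on $n$ and $k$.

One deletion costs $\log n+O(1)$ bits, as Levenshtein~\cite{L66} showed using the Varshamov--Tenengolts (VT) codes. For $k$ deletions in arbitrary positions, there are efficient codes with redundancy $O(k\log^2(n/k))$~\cite{CJLW,H19}. Bursts are much cheaper. They require about $\log n+k$ bits~\cite{L67,Sch17}, and Lenz and Polyanskii~\cite{LP} corrected a burst of variable length with $\log n+O_k(\log\log n)$ bits.

Localized deletions were introduced by Schoeny \emph{et al.}~\cite{Sch17}, and codes with vanishing failure probability appear in~\cite{KR}. Bitar, Kas Hanna, Polyanskii and Vorobyev~\cite{BKPV} gave efficient zero-error codes with redundancy $\log n+O(k\log^2(k\log n))$ for $k=O(n/\log^2n)$. These are asymptotically optimal if $k=o(\log n/(\log\log n)^2)$. For fixed $k$, the second term was later lowered to $O_k(\log\log n)$~\cite{SLZG,YSG}, and Ye and Ge~\cite{YG} recently reached $\log n+O_k(1)$. For growing $k$, Li, Gabrys and Farnoud~\cite{LGF} treated the more general substring edits. For one such edit, their efficient codes have redundancy $4\log n+4k+O(\log k+\log\log n)$, and their existential bound is $2\log n+2k+O(\log k)$. They also give codes for bursts with $k=\omega(\log n)$. To our knowledge, the only lower bound available for localized deletions has been the one inherited from bursts.

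We determine the optimal redundancy asymptotically, and attain it efficiently, whenever $k=o(n)$ and $k/\log n$ tends to zero or to infinity. It is $(1+o(1))\log n$ in the first case and $(3/2+o(1))k$ in the second. In particular, the burst bound $\log n+k$ is not tight for localized deletions. For bursts themselves, we show that it is tight up to $O(\log k)$.

Section~\ref{sec:prelim} fixes the notation and collects some tools. Section~\ref{sec:code} states the results and describes the codes. Section~\ref{sec:converse} proves the lower bound, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
Logarithms are binary and positions start at $1$. Strings are binary and written in bold. We write $\bx_I$ for the restriction of $\bx$ to an interval $I$ of integers, and $\ba\preceq\bb$ if $\ba$ is a subsequence of $\bb$. Substrings are contiguous.

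\begin{definition}
A string $\by$ arises from $\bz$ by a \emph{localized error with start $a$} if $\bz=(\ba,\bu,\bb)$ and $\by=(\ba,\bv,\bb)$, where $|\ba|=a-1$, $|\bv|<|\bu|\le k$ and $\bv\preceq\bu$. The error is a \emph{burst} if $\bv$ is empty. We always write $d:=|\bz|-|\by|$. A code corrects a type of error if no string arises from two distinct codewords by errors of that type.
\end{definition}

\begin{observation}\label{obs:shape}
Let $|\bz|=|\bz'|$, and let $\by$ arise from $\bz$ and $\bz'$ by errors with starts $a\le a'$. Then
\begin{equation}\label{eq:shape}
\bz=(\ba,\bu_1,\bc,\bu_2,\bb),\qquad \bz'=(\ba,\bv_1,\bc,\bv_2,\bb),
\end{equation}
where $|\bu_i|,|\bv_i|\le k$ and $\bc$ is a substring of $\by_{[a,a')}$. For bursts, $\bv_1$ and $\bu_2$ are empty.
\end{observation}
\begin{proof}
Let the errors replace $\bu$ by $\bv$ and $\bu'$ by $\bv'$. If $a'\ge a+|\bv|$, which always holds for bursts, write $\by=(\ba,\bv,\bc,\bv',\bb)$ and undo either error. Otherwise $\bz$ and $\bz'$ agree outside the fewer than $2k$ positions $[a,a'+k)$, and we take $\bc$ empty.
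\end{proof}

Given integers $q$ and $e$, cut a string $\bb$ into $q$-bit symbols $v_0,v_1,\ldots\in\mathbb F_{2^q}$, counting from the right and padding with zeros on the left. For a primitive element $\omega$, put
\[
\Syn(\bb):=\Big(\sum_i v_i\omega^{ij}\Big)_{0\le j<e}.
\]
By the Vandermonde determinant, $\Syn(\bb)$ determines any $e$ erased symbols that lie among $2^q-1$ consecutive ones. A \emph{template} is a word over $\{0,1,*\}$ whose stars lie in at most $e$ symbols. A string of the same length \emph{matches} it if they agree outside the stars. The next lemma is a form of syndrome compression~\cite{SGB}. The strategy of first making the number of confusable words polynomial, and then separating them by a short hash, is used for long edits in~\cite{LGF}.

\begin{lemma}\label{lem:hash}
Given a string $\bb$ of fewer than $2^q$ symbols and a list of $D$ templates of length $|\bb|$, one can compute a hash $\chi(\bb)$ of $O(\log(D|\bb|))$ bits in time $\poly(D,e,2^q)$ with the following property. If $\bb'\ne\bb$ matches a listed template and $\Syn(\bb')=\Syn(\bb)$, then $\chi(\bb')\ne\chi(\bb)$, whichever list is used for $\bb'$.
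\end{lemma}
\begin{proof}
Each template gives at most one such $\bb'$, found by linear algebra. Read the strings as integers. The product of the numbers $|\bb-\bb'|$ is below $2^{D|\bb|}$, so by Chebyshev's estimate the least prime $p$ not dividing it is $O(D|\bb|)$. Let $\chi(\bb):=(p,\bb\bmod p)$.
\end{proof}

Put $\tau:=2k$ and call a string \emph{periodic} if it has a period of at most $\tau$. By the Fine--Wilf theorem~\cite{FW}, a string with periods $\pi,\pi'$ and length at least $\pi+\pi'$ has period $\gcd(\pi,\pi')$. Hence two periodic strings with a common substring of length $2\tau$ have the same least period. It follows that a periodic string of length at least $2\tau$ has a unique periodic continuation, and that two periodic substrings overlapping in $2\tau$ positions have a periodic union. A \emph{run} is a maximal periodic substring of length at least $2\tau$. Distinct runs overlap in fewer than $2\tau$ positions.

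\section{Code construction}\label{sec:code}
We begin with the statements. The constants implied in this section are absolute.

\begin{theorem}\label{thm:codes}
Let $2\le k\le n/2$. There are explicit codes, mapping $n$ bits to $N$ bits, that correct
\begin{enumerate}[label=(\alph*)]
\item a localized error, with $N-n\le\log n+2k+O(\log k)$;
\item a burst, with $N-n\le\log n+k+O(\log k)$;
\item a localized error, with $N-n\le \frac32k+O\big(\sqrt{k\log n}+k^2/n\big)$, provided that $k\ge\log n$.
\end{enumerate}
Encoding and decoding are deterministic. They take $n\cdot\poly(k)$ operations on $O(\log n)$-bit words in (a) and (b), and $\poly(n)$ time in (c).
\end{theorem}

\begin{theorem}\label{thm:converse}
For every $\eta>0$ there is $C$ such that, for $k\ge C$ and $N\ge Ck$, every code $\mathcal C\subseteq\{0,1\}^N$ correcting a localized error satisfies $N-\log|\mathcal C|\ge(3/2-\eta)k$.
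\end{theorem}

A code correcting a burst has at most $2^{N-k+1}/(N-2k+1)$ words~\cite{Sch17}.\footnote{Deleting exactly $k$ adjacent bits from $\bw$ gives $g(\bw)=1+|\{i:w_i\ne w_{i+k}\}|$ distinct strings, and it does not increase $g$. So $|\mathcal C|\le\sum_{\by\in\{0,1\}^{N-k}}1/g(\by)\le2^{N-k+1}/(N-2k+1)$ for all $N\ge2k$.} For $k\le n/2$ this gives, in both models,
\begin{equation}\label{eq:burstbound}
N-n\ge\log n+k-2.
\end{equation}
Together with the two theorems, this yields the following.

\begin{corollary}
Let $n\to\infty$ and $k=o(n)$, and suppose that $k/\log n$ tends to $0$ or to $\infty$. The least redundancy of a code correcting a localized error is $(1+o(1))\max\{\log n,\,3k/2\}$, and it is attained with polynomial-time encoding and decoding.
\end{corollary}

These results relate to earlier work as follows.
\begin{itemize}[leftmargin=*]
\item Part (a) replaces the term $O(k\log^2(k\log n))$ of~\cite{BKPV} by $2k+O(\log k)$, within the same complexity bound and for a wider range of $k$. By~\eqref{eq:burstbound}, $k=o(\log n)$ is the entire range in which redundancy $(1+o(1))\log n$ is possible.
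\item For fixed $k$, parts (a) and (b) give $\log n+O_k(1)$, which is due to Ye and Ge~\cite{YG}. What is new is that both the redundancy and the running time are controlled as $k$ grows.
\item For $\log n\ll k\ll n$, the redundancy is $(4+o(1))k$ in the construction of~\cite{LGF} and $(2+o(1))k$ in their existential bound. Part (c) reaches the optimal constant $3/2$.
\end{itemize}

All three codes follow the plan of~\cite{BKPV}, with one hash for locating and one for correcting. The message is first mapped to a string $\bz$, which already contains the $\Theta(k)$ parity bits. The codeword is
\[
\widetilde\bz:=\big(\Hl(\bz),\Hc(\bz),\bz,\Hc(\bz)\big).
\]
Section~\ref{sec:protect} explains how the decoder obtains the hashes. Sections~\ref{sec:locate} and~\ref{sec:correct} prove (a) and (b). Section~\ref{sec:long} proves (c), where $\Hl$ is empty. If nothing is deleted, $\bz$ is read off directly, so we assume $d\ge1$.

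\subsection{Protecting the hashes}\label{sec:protect}
A buffer as long as the window would cost another $k$ bits. We use a short anchor instead.

\begin{property}[Anchored strings]\label{prop:anchor}
A string $\bz$ is $s$-anchored if $|\bz|\ge2k+s$, $\bz_{[k+1,k+s]}=\mathbf 0^s$, and $\bz_{[k+1+i,k+s+i]}\ne\mathbf 0^s$ for $1\le i\le k$.
\end{property}

\begin{lemma}\label{lem:wrap}
Let $\bz$ be $s$-anchored, and let $\widetilde\bz$ suffer a localized error or a burst. From the output one can read $\Hc(\bz)$ and a string $\by$ that arises from $\bz$ by an error of the same type. Moreover, one either obtains $\Hl(\bz)$ or learns that this error has start at most $k+s$.
\end{lemma}
\begin{proof}
Let $\widetilde\by$ be the output, let $h$ be the number of bits before $\bz$, and put $\by:=\widetilde\by_{[h+1,h+|\bz|-d]}$. The $i$th bit of $\widetilde\by$ comes from a position in $[i,i+d]$, so $\by\preceq\bz$. If the error lies inside $\bz$, then $\by$ clearly has the required form. If it meets the leading hashes, then $y_i=z_{i+d}$ for all $i>k-d$, and for all $i\ge 1$ in the case of a burst. So $\by$ arises by an error of the same type with start $1$. The case of the trailing hash is symmetric.

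If $\by_{[k+1,k+s]}=\mathbf 0^s$, then by Property~\ref{prop:anchor} the error did not meet the leading hashes, and we read them. Otherwise the error starts no later than position $k+s$ of $\bz$. It then ends before the trailing copy of $\Hc(\bz)$, which we read.
\end{proof}

\subsection{Locating deletions}\label{sec:locate}
As in~\cite{LP,BKPV}, we apply a VT-type sum to a sparse set of markers. Our markers are defined for every string, in the manner of string synchronizing sets~\cite{KK}, and are selected by the ruling-set procedure of~\cite{AGLP}. Put
\[
\rho:=3\tau(\tau+1),\qquad E:=15\rho^2.
\]
A position $i$ of $\bz$ is \emph{active} if $\bz_{[i,i+3\tau)}$ exists and is not periodic. Initially the active positions are alive. In round $r=0,\ldots,3\tau-1$, we simultaneously remove every living $i$ with $z_{i+r}=1$ that has a living $i'$ within distance $\tau$ with $z_{i'+r}=0$. The survivors are the \emph{markers}.

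\begin{observation}\label{obs:markers}
Distinct markers are more than $\tau$ apart. Every active position is within distance $3\tau^2$ of a marker. Whether $i$ is a marker depends only on the part of the string within distance $\rho$ of $i$.
\end{observation}
\begin{proof}
Two markers $i<i'\le i+\tau$ would see the same bit in every round, so $\bz_{[i,i+3\tau)}$ would have period $i'-i$. A position removed in a round has a neighbor within distance $\tau$ that survives this round, which gives the second claim. For the third, each round extends the dependence by $\tau$ positions.
\end{proof}

Let $c(\bz)$ be the number of markers and $S(\bz)$ the sum of their positions.

\emph{Encoding:} Set $\Hl(\bz):=S(\bz)\bmod(4E|\bz|+1)$, and include $c(\bz)\bmod(6\rho+1)$ in $\Hc(\bz)$.

\emph{Decoding strategy:} Let $\by$ arise from $\bz$ by an error with start $a$. The two strings have the same markers before position $a-\rho$. A position $i\ge a+k+\rho$ is a marker of $\by$ exactly when $i+d$ is a marker of $\bz$. Call the other markers \emph{local}. They lie in one interval of length at most $3\rho$, within distance $2\rho$ of $a$. Hence $\delta:=c(\bz)-c(\by)$ satisfies $|\delta|\le3\rho$ and is known to the decoder. Let $\nu(a)$ count the markers of $\by$ at positions $\ge a$. Then
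\begin{equation}\label{eq:vt}
\big|S(\bz)-S(\by)-\delta a-d\,\nu(a)\big|\le 2\cdot3\rho\cdot2\rho+3\rho k\le E.
\end{equation}
In particular $|S(\bz)-S(\by)|\le2E|\bz|$, so $\Hl(\bz)$ and $\by$ determine $S(\bz)$.

Call $a$ a \emph{candidate} if it satisfies~\eqref{eq:vt}. If Lemma~\ref{lem:wrap} does not supply $\Hl(\bz)$, the candidates are instead all $a\le k+s$; we will have $s\le k$.

\begin{lemma}\label{lem:close}
Let $a\le a'$ be candidates. Then either $a'-a\le5E$, or $\delta=0$ and $\by$ has at most $2E$ markers in $[a,a')$.
\end{lemma}
\begin{proof}
We may assume that both satisfy~\eqref{eq:vt}. Then $|\delta(a'-a)-dj|\le2E$, where $j$ counts the markers in $[a,a')$. If $\delta=0$, this gives $j\le2E$. Otherwise use $dj\le k\big((a'-a)/\tau+1\big)=(a'-a)/2+k$ to get $a'-a\le4E+2k$.
\end{proof}

\subsection{Correcting deletions}\label{sec:correct}
Two candidates can be far apart, but only because long runs lie between them. We therefore compute all checks after shortening these runs. Put
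\[
\Lambda:=7E,\qquad M:=5E\Lambda\tau .
\]
A run with least period $\pi$ is \emph{reducible} if its length is at least $2\Lambda\pi$, and to reduce it is to delete $\Lambda\pi$ adjacent bits from it. This keeps its first and last $2\tau$ bits, so it remains a run and the other runs are unaffected. Thus reducing until no reducible run is left gives a string $\varphi(\bz)$ that does not depend on the order of the steps. In particular $\varphi(\ba,\bb)=\varphi(\varphi(\ba),\varphi(\bb))$. Since runs overlap in fewer than $2\tau$ positions, at most two reducible runs meet or abut any interval of length at most $k$.

\begin{lemma}\label{lem:reduce}
Let $\bz\ne\bz'$ have equal lengths and equally many markers. Let $\by$ arise from them by errors whose starts $a\le a'$ satisfy the conclusion of Lemma~\ref{lem:close}. Then $\varphi(\bz)=(\ba_0,\bw,\bb_0)$ and $\varphi(\bz')=(\ba_0,\bw',\bb_0)$, where $\bw'\ne\bw$ and $\bw'$ is obtained from $\bw$ by the following steps:
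\begin{enumerate}
\item insert at most four powers of substrings of $\bw$;
\item replace two substrings of length at most $k$ by strings of length at most $k$, one of the new strings being empty in the case of bursts;
\item delete at most four substrings.
\end{enumerate}
All strings along the way, including $\bw$ and $\bw'$, have length at most $M$.
\end{lemma}
\begin{proof}
Write $\bz,\bz'$ as in~\eqref{eq:shape}. Either $|\bc|\le5E$, or $\bc$ covers at most $2E$ markers of $\by$. In the latter case, removing the positions within distance $\rho$ of a marker leaves at most $2E+1$ intervals without active positions. Each is periodic or shorter than $3\tau$, so it reduces to fewer than $2\Lambda\tau$ bits. In both cases
\[
|\varphi(\bc)|\le(2E+1)2\Lambda\tau+(2E+2)(2\rho+1)\le M-4\Lambda\tau-2k.
\]
Replace $\ba,\bc,\bb$ in~\eqref{eq:shape} by their reductions. In the first of the resulting strings, each reducible run meets or abuts $\bu_1$ or $\bu_2$. So there are at most four, and each covers fewer than $2\Lambda\tau$ bits of $\varphi(\ba)$ and of $\varphi(\bb)$. The same holds for the second string. Let $\ba_0$ be $\varphi(\ba)$ without its last $2\Lambda\tau$ bits, and $\bb_0$ be $\varphi(\bb)$ without its first $2\Lambda\tau$ bits (empty if these strings are shorter). The three steps undo the reduction of the first string, pass to the second, and reduce it.

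It remains to prove that $\varphi(\bz)\ne\varphi(\bz')$. For every $j$, the $j$th markers of $\bz$ and $\bz'$ are at most $6E$ apart. Indeed, if $\delta=0$, both are within $3\rho$ of the $j$th marker of $\by$. If $a'-a\le5E$, the two marker sets have the same size and agree outside $[a-\rho,a'+k+\rho)$.

Suppose that $\varphi(\bz)=\varphi(\bz')$. Both strings arise from this one by lengthening runs. Consider the first run whose lengths in $\bz$ and $\bz'$ differ. It has at least $\Lambda$ bits in both. By symmetry, say that it ends at position $i$ in $\bz$ and at position $i+\Lambda$ or later in $\bz'$. The strings agree on $[1,i]$, so they have the same markers up to $i-\rho$. As $|\bz|=|\bz'|$, the bit $z_{i+1}$ exists and breaks the period. Thus $i+2-3\tau$ is active in $\bz$, and $\bz$ has a marker in $(i-\rho,i+\rho]$. But $\bz'$ has no active position in $(i-\rho,i+\Lambda-\rho]$. The first markers after $i-\rho$ therefore have the same index and are more than $\Lambda-2\rho\ge6E$ apart, a contradiction.
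\end{proof}

\emph{Encoding:} Let $s:=\lceil\log(k+1)\rceil$ and $q:=\lceil\log 4M\rceil$. Let $e:=2(\lceil k/q\rceil+1)$ in case (a) and $e:=\lceil k/q\rceil+1$ in case (b). Split the message as $(\bx_1,\bx_2,\bx_3)$ with $|\bx_1|=|\bx_2|=k$. Choose $\boldsymbol\mu\in\{0,1\}^s$ so that the bitwise sum $\bx_2'$ of $\bx_2$ and $\boldsymbol\mu\boldsymbol\mu\cdots$ does not contain $\mathbf 0^s$. This is possible because each of at most $k$ positions excludes one $\boldsymbol\mu$. Put
\[
\bx:=(\bx_1,\mathbf 0^s,1,\bx_2',\boldsymbol\mu,\bx_3,b),\qquad \bz:=(\bx,\bp),\qquad|\bp|=eq.
\]
The string $\bz$ is $s$-anchored. Choose the bit $b$ so that the last $2\tau+1$ bits of $\bx$ are not periodic; if $\bx$ is shorter, take $b=0$. Since $eq+2\tau+1<2\Lambda$, no reducible run meets $\bp$, and $\varphi(\bz)=(\varphi(\bx),\bp)$ for every $\bp$. Choose $\bp$ so that $\Syn(\varphi(\bz))=0$.

Pad $\varphi(\bz)$ on the left with the fewest zeros that make its length a multiple of $qM$ and at least $2qM$. Its $j$th \emph{block}, $j\ge0$, occupies the positions $(jqM,(j+2)qM]$. For a block $\bb$, list all words of length $|\bb|$ obtained by applying the steps of Lemma~\ref{lem:reduce} to a substring of $\bb$, with stars as the new bits in step 2. These are $\poly(k)$ templates, so Lemma~\ref{lem:hash} gives a hash $\chi(\bb)$ of a fixed length $O(\log k)$. The hash $\Hc(\bz)$ consists of $c(\bz)\bmod(6\rho+1)$, of $|\varphi(\bz)|\bmod(M+1)$, and, as in~\cite{BKPV}, of the bitwise sums of the block hashes over even $j$ and over odd $j$.

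\emph{Redundancy:} The string $\bp$ has $2k+O(\log k)$ bits in case (a) and $k+O(\log k)$ bits in case (b). The hash $\Hl$ has $\log n+O(\log k)$ bits. Everything else takes $O(\log k)$ bits.

\emph{Correctness:} Suppose that two encoded strings $\bz\ne\bz'$ agree with the hashes read by the decoder, and that both yield $\by$ by errors starting at candidates. Then Lemma~\ref{lem:reduce} applies. The lengths $|\bw|,|\bw'|\le M$ are congruent modulo $M+1$, hence equal. So $\varphi(\bz)$ and $\varphi(\bz')$ differ only inside one block, where they read $\bb\ne\bb'$. Here $\bb'$ matches a template listed for $\bb$. Also $\Syn(\bb)=\Syn(\bb')$, because moving a string by whole symbols multiplies each entry of its syndrome by a nonzero constant. Thus $\chi(\bb)\ne\chi(\bb')$. Blocks whose indices have the same parity are disjoint, so one of the two sums differs, a contradiction.

\emph{Decoding strategy and complexity:} We first restrict to $\poly(k)$ candidates. By Lemma~\ref{lem:close}, this needs an argument only if $\delta=0$ and $\Hl(\bz)$ is known. Among the errors that turn $\bz$ into $\by$, take one with the largest start $a$. We claim that $a$ is within $5\rho$ of a marker or an end of $\by$. If not, then $\by$ has no local marker, and since $\delta=0$, neither has $\bz$. Both strings are then periodic on $[a-\rho,a+\rho]$. They agree on $[a-\rho,a)$, hence on the whole interval. So $\by$ also arises by a burst with start $a+k$, a contradiction. By Lemma~\ref{lem:close}, only $\poly(k)$ candidates satisfy the claim.

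For each remaining candidate and each value of $|\bu|$, the parts $\ba,\bb$ of $\bz=(\ba,\bu,\bb)$ can be read from $\by$. The string $\varphi(\bz)$ is obtained from $(\varphi(\ba),\bu,\varphi(\bb))$ by shortening at most two runs. A run of least period $\pi$ keeps at least $\Lambda\pi\ge k+2\pi$ bits, so we may shorten it by deleting whole periods on the two sides of $\bu$. We try the $\poly(k)$ choices for these at most four deleted intervals, all within $2\Lambda\tau$ of $\bu$, and solve $\Syn(\varphi(\bz))=0$ for $\bu$. We accept a result if re-encoding confirms it and the known hashes, and if it yields $\by$. Markers, runs, syndromes and block hashes are all computable with $n\cdot\poly(k)$ operations. This proves parts (a) and (b) of Theorem~\ref{thm:codes}.

\subsection{Long windows}\label{sec:long}
Embedding a string in a random string takes two positions per bit on average. We encode into strings that embed in themselves no faster than this, and show that interleaved parity checks with period about $3k/2$ then suffice. Put
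\[
\ell:=\lceil\log(4(n+1)^3)\rceil,\qquad\Delta:=\big\lceil3\sqrt{k\ell}+20k^2/n\big\rceil .
\]
If $\Delta>k/40$, then (c) follows from (a). So assume $\Delta\le k/40$, which implies $k\ge4\ell$ and $\Delta\ge\ell+2$. The following encoder combines enumerative coding~\cite{Cover} with a pessimistic estimator~\cite{Rag}.

\begin{lemma}\label{lem:slow}
There is an injective map $\{0,1\}^n\to\{0,1\}^{n+1}$, computable and invertible in polynomial time, whose outputs $\bx$ satisfy:
\begin{enumerate}[label=(\roman*)]
\item the substrings of length $\ell$ at distinct positions are distinct;
\item if $i<j$, $b\le2k$ and $\bx_{[i,i+a)}\preceq\bx_{[j,j+b)}$, then $a\le b/2+\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma:=1/\lceil\sqrt{k/\ell}\,\rceil\le1/2$. For $i<j\le j'$ and $\theta\in\{\gamma,1\}$, scan $x_j,\ldots,x_{j'}$ with a pointer that starts at $i$. A scanned bit is a match if it equals the bit under the pointer, in which case the pointer advances. The \emph{weight} of the scan is the product of a factor $1+\theta$ for each match and $1-\theta$ for each mismatch. The pointer is always behind the scanned bit, so for uniform $\bx$ each factor has conditional mean $1$. Let $\Phi(\bx)$ be $2^{-\ell}$ times the sum of all weights. For a prefix $\bp$, let $\Phi(\bp)$ be the conditional mean of $\Phi(\bx)$, which is computed exactly by truncating the products.

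The function $V(\bp):=2^{n+1-|\bp|}(1-\Phi(\bp))$ satisfies $V(\bp)=V(\bp0)+V(\bp1)$, and it is at least $2^n$ at the empty prefix. Treat the message as an integer $v\in[0,2^n)$ and maintain $0\le v<V(\bp)$ as follows. If $v<V(\bp0)$, append $0$. Otherwise append $1$ and subtract $\max\{0,\lceil V(\bp0)\rceil\}$ from $v$. At the end $v=0$ and $\Phi(\bx)<1$. The message is the sum of the subtracted numbers, which can be recomputed from $\bx$.

Every weight is now below $2^\ell$. For $\theta=1$ this gives (i). In the situation of (ii), the scan has at least $a$ matches. If $2a\ge b$, then
\[
2^\ell>(1+\gamma)^{2a-b}(1-\gamma^2)^{b-a}\ge2^{\gamma(2a-b)-2\gamma^2b},
\]
so $2a-b\le\ell/\gamma+4\gamma k\le6\sqrt{k\ell}$.
\end{proof}

\emph{Encoding:} Let $T$ be the least multiple of $\Delta$ greater than $3k/2+14\Delta$, so that $T\le2k$. Put $s:=\ell+1$. In $\bz$ we reserve the following \emph{segments}, each of length at most $\Delta$. The positions $[k+1,k+s+1]$ hold $(\mathbf 0^s,1)$. For $0\le j<T/\Delta$, the positions $3jT+j\Delta+[1,\Delta]$ hold parity bits; they fit because $3T^2/\Delta\le n$. The other positions hold the string $\bx$ of Lemma~\ref{lem:slow}. Each residue class modulo $T$ contains exactly one parity position, which we set so that the bits of the class have even sum. By (i), $\bx$ does not contain $\mathbf 0^s$, so $\bz$ is $s$-anchored.

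The intervals $j\Delta+[1,\ell]$, $j\ge0$, that lie inside $\bz$ are its \emph{samples}. Let $f(\bz)$ be the concatenation of their contents. Use Lemma~\ref{lem:hash} with $q:=\ell$ and $e:=2\lceil k/\Delta\rceil+2$. By Observation~\ref{obs:shape}, if $\bz'$ and $\bz$ have a common output, then $f(\bz')$ matches one of $\poly(n)$ templates computable from $\bz$. With this list, set
\[
\Hc(\bz):=\big(\Syn(f(\bz)),\chi(f(\bz))\big).
\]

\emph{Redundancy:} We have $N-n=T+O(e\ell)=3k/2+O(\Delta)$.

\emph{Correctness:} An interval of length $2k$ meets at most two segments. We claim that, for substrings inside such an interval,
\begin{equation}\label{eq:slow}
i<j\ \text{ and }\ \bz_{[i,i+a)}\preceq\bz_{[j,j+b)}\quad\Longrightarrow\quad a\le b/2+9\Delta .
\end{equation}
Indeed, an embedding sends each position to a later one. Discard the positions that lie in a segment or are sent into one. They form at most four intervals, of total length at most $4\Delta$. The rest consists of at most five substrings of $\bx$, embedded in disjoint substrings of $\bx$, and (ii) applies to each.

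Suppose that two encoded strings $\bz\ne\bz'$ have the same hash and yield the same $\by$, by deletions in the windows $[a,a+k)$ and $[a',a'+k)$ with $a\le a'$. By Lemma~\ref{lem:hash}, $f(\bz)=f(\bz')$. For $i\in[a+k-d,a')$ we have $z'_i=y_i=z_{i+d}$. If this interval had length at least $10\Delta$, its first $10\Delta$ positions would contain nine samples $I$, each with $\bz_I=\bz_{I+d}$. A segment meets at most two of the intervals $I$ and two of the intervals $I+d$. So some $I$ and $I+d$ both avoid the segments, contradicting (i). Therefore
\[
a'+d-a<k+10\Delta .
\]
The strings $\bz,\bz'$ agree outside $[a,a'+k)$, an interval shorter than $2T$. Put $i:=a'+k-T$. By the parity checks, they can differ only in pairs of positions at distance $T$. Hence $i>a$, they differ somewhere in $[a,i)$, and they agree on $[i,a+T)\supseteq[i,a')$. Now
\[
\bz'_{[a,a')}=\by_{[a,a')}\preceq\bz_{[a,a'+d)}.
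\]
Since $\bz'_{[a,i)}\ne\bz_{[a,i)}$, the image of this prefix reaches position $i$ or beyond. It follows that $\bz_{[i,a')}\preceq\bz_{[i+1,a'+d)}$. By~\eqref{eq:slow}, $T-k\le(k+10\Delta)/2+9\Delta$, contrary to the choice of $T$.

\emph{Decoding strategy:} For each position of the window, copy the bits outside it from $\by$ and fill in the $k\le T$ missing bits from the parity checks. Output the unique result that is an encoded string, has the right hash and yields $\by$. This completes the proof of Theorem~\ref{thm:codes}.

\section{Converse bound}\label{sec:converse}
In this section the letters used for the parameters of the codes take new meanings. Theorem~\ref{thm:converse} follows from a statement about a single interval of length almost $3k/2$.

\begin{proposition}\label{prop:window}
Let $1/\eps\ge100$ be an integer. There is $\zeta>0$ such that, for all large $k$, there are an integer $t\in[(1/2-4\eps)k,k/2]$ and a set $\mathcal T\subseteq\{0,1\}^{k+t}$ of density at least $1-2^{-\zeta k}$ with the following property. Every $\mathcal F\subseteq\mathcal T$ with $|\mathcal F|\ge2^{\eps k}$ contains distinct $\bal,\bbe$ such that
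\begin{equation}\label{eq:pair}
\bal_{[1,t]}\preceq\bbe_{[1,k]}\qquad\text{and}\qquad\bbe_{[k+1,k+t]}\preceq\bal_{[t+1,t+k]}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We may assume $|\mathcal C|\ge2^{N-2k}$. Fix $g:=\lceil3/\zeta\rceil$ disjoint intervals of length $k+t$. At most $2^{N-3k}\le|\mathcal C|/2$ strings lie outside $\mathcal T$ on all of them. So on one interval, at least $|\mathcal C|/(2g)$ codewords lie in $\mathcal T$. Fixing the most popular content outside this interval gives $\mathcal F\subseteq\mathcal T$ with $|\mathcal F|\ge|\mathcal C|2^{k+t-N}/(2g)$. No distinct $\bal,\bbe\in\mathcal F$ satisfy~\eqref{eq:pair}, since both would yield $(\bal_{[1,t]},\bbe_{[k+1,k+t]})$ by a localized error. Hence $|\mathcal F|<2^{\eps k}$, and $N-\log|\mathcal C|\ge(3/2-6\eps)k$ for large $k$.
\end{proof}

Two independent uniform strings satisfy~\eqref{eq:pair} with high probability. The difficulty is that two words of $\mathcal F$ may be correlated in a way that slows the embedding down. We condition on a small amount of information until these correlations are confined to a sparse set of places. We then plan a random route for the embedding, and force the two words to agree at the few places where the route meets this set. At such a place we are embedding a typical word in itself, which is easy.

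\subsection{Typical words}
Put $K:=16/\eps$ and $L:=2^{10K/\eps}$. We choose three large constants in this order: a multiple $\lambda$ of $2/\eps$, an integer $w$, and a multiple $T$ of $1/\eps$. Then $k\to\infty$. Constants in $O(\cdot)$ may depend on $\eps$ and $\lambda$, but not on $w$ or $T$. Let $t$ be the largest multiple of $\lambda^2T^{T+1}$ not exceeding $k/(2+14\eps)$, and let $\Lambda_j:=t/T^j$.

Consider a scale $\Lambda=\Lambda_j$ with $2\le j\le T+1$, and put $R:=t/\Lambda$ and $m:=\Lambda/\lambda$. Cut the first $t$ positions into $R$ \emph{rows}, each made of $m$ \emph{mini-rows} of length $\lambda$. Group the rows into \emph{boxes} of $T$ consecutive rows. Starting again from position $1$, mark off $(1+4\eps)R$ consecutive \emph{columns}, each made of $(1+2\eps)m$ \emph{mini-columns} of length $(2+\eps)\lambda$. They fit in $[1,k]$. This is the left side, and the right side is its mirror image in $[1,k+t]$. A \emph{cell} $(r,c)$ is a row and a column on the same side. A \emph{chain} is a sequence of pairs $(i,i')$, with $i\le m$ and $i'\le(1+2\eps)m$, that is strictly increasing in both coordinates. There are at most $8^m$ chains.

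Cut each mini-column into pairs of bits, and call it \emph{poor} if fewer than $\lambda/2$ of its pairs are $01$ or $10$. Let $C_0:=2^{3\lambda}$ and $p:=\Pr[\mathrm{Bin}((2+\eps)\lambda,1/2)<\lambda]$. By greedy embedding, $p$ is the probability that any given mini-row is not a subsequence of a uniform mini-column. Let $\mathcal T$ consist of the words that have the following properties, on both sides and at all scales.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item Each column has at most $\eps m$ poor mini-columns.
\item Each row is a subsequence of every column disjoint from it.
\item For any sets $\mathcal B_1,\ldots,\mathcal B_m\subseteq\{0,1\}^{(2+\eps)\lambda}$ of density at most $Lp$, at most $C_0$ columns are \emph{covered}. Here a column is covered if, for some chain of $\eps m/2$ pairs $(i,i')$, its $i'$th mini-column lies in $\mathcal B_i$ for every pair of the chain.
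\end{enumerate}
Take $\lambda$ so large that a uniform mini-column is poor with probability at most $\eps/4$, and that $8(Lp)^{\eps/2}\le1/2$. By Chernoff's bound, a uniform word violates (T1) or (T2) with probability exponentially small in $k$. For fixed sets $\mathcal B_i$, the columns are covered independently, each with probability at most $2^{-m}$. There are at most $2^{mC_0}$ choices of these sets, so (T3) fails on a given side and scale with probability at most $(2R)^{C_0+1}2^{-m}$. As $R$ is bounded and $m$ is proportional to $t$, the set $\mathcal T$ has the required density.

By (T1), two columns together have at least $\Lambda$ unequal pairs, so they contain every string of length $\Lambda$ as a subsequence.

\begin{observation}\label{obs:witness}
If a string of length $\Lambda$ is not a subsequence of a column satisfying (T1), then there is a chain of $\eps m$ pairs $(i,i')$ such that mini-row $i$ of the string is not a subsequence of mini-column $i'$.
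\end{observation}
\begin{proof}
Skip the poor mini-columns; at least $(1+\eps)m$ remain. Embed the mini-rows in order, each in the next unused mini-column if possible. Otherwise record this pair and use the next two mini-columns, which contain every mini-row. We cannot run out before $\eps m$ pairs are recorded.
\end{proof}

\subsection{Conditioning}
Let $X$ be uniform on $\mathcal F$. All auxiliary random variables take finitely many values. Cut the first $t$ and the last $t$ positions into blocks of length $l$, and let $h_l(Y)$ be the sum of $H(X_I\mid Y)$ over these blocks $I$. Then $0\le h_l(Y)\le k$, and merging blocks cannot increase this sum. The next lemma is an entropy-increment argument in the spirit of~\cite{Tao} and of the pinning lemma~\cite{Mon,RT}.

\begin{lemma}\label{lem:regular}
There are a scale $\Lambda=\Lambda_j$, $2\le j\le T+1$, and a random variable $Y$ with $I(X;Y)\le\eps k/4$, such that
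\begin{align}
h_\Lambda(Y)-h_{T\Lambda}(Y)&\le3k/T+1,\label{eq:plateau}\\
h_l(Y)-h_l(Y,W)&\le K\,I(X;W\mid Y)+1\label{eq:stable}
\end{align}
for every random variable $W$ and every $l\in\{\lambda,\Lambda,T\Lambda\}$.
\end{lemma}
\begin{proof}
Let $\Psi_j(Y):=h_\lambda(Y)+h_{\Lambda_j}(Y)+h_{\Lambda_{j-1}}(Y)+K\,I(X;Y)$ and $\psi_j:=\inf_Y\Psi_j(Y)$. Then $0\le\psi_1\le\dots\le\psi_{T+1}\le3k$, so $\psi_j-\psi_{j-1}\le3k/T$ for some $j\ge2$. Choose $Y$ with $\Psi_j(Y)\le\psi_j+1$. Then $I(X;Y)\le(3k+1)/K\le\eps k/4$. The inequality $\Psi_j(Y,W)\ge\Psi_j(Y)-1$ gives~\eqref{eq:stable}. Finally, $h_{\Lambda_j}(Y)-h_{\Lambda_{j-2}}(Y)=\Psi_j(Y)-\Psi_{j-1}(Y)\le3k/T+1$ gives~\eqref{eq:plateau}.
\end{proof}

Fix this scale and this $Y$. Write $X_r$ for row $r$ of $X$ and $X_{r,i}$ for its $i$th mini-row. Given $Y$, let
\[
\mathcal B_{r,i}:=\big\{\bb\in\{0,1\}^{(2+\eps)\lambda}:\ \Pr[X_{r,i}\not\preceq\bb\mid Y]\ge1/L\big\}.
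\]
By Markov's inequality, this set has density at most $Lp$. Call a cell $(r,c)$ an \emph{obstacle} if column $c$ of $X$ is covered by $\mathcal B_{r,1},\ldots,\mathcal B_{r,m}$. The set $\sigma$ of obstacles is a function of $(X,Y)$, and $H(\sigma)\le4R^2=o(\Lambda)$. By (T3), each row has at most $C_0$ obstacles.

\subsection{Choosing the pair}
On each side, choose a uniform offset $\xi_0\in[1,\eps R]$, and a uniform offset $\xi_b\in[1,\eps T]$ for each box $b=1,\ldots,R/T$. All offsets are independent of each other and of $(X,Y)$. The \emph{planned column} of a row $r$ in box $b$ is
\[
c(r):=r+\lfloor\eps r\rfloor+\xi_0+\eps T(b-1)+\xi_b .
\]
We have $r<c(r)\le(1+3\eps)R$, and $c(r)-r-\lfloor\eps r\rfloor$ is nondecreasing.

A row $r$ is \emph{pinned} if $(r,c(r))$ is an obstacle. It is \emph{threatened} if $(r,c(r)+g)$ is an obstacle for some $g\in[0,w]$. Let $P$ be the set of pinned rows. Let $Q\supseteq P$ be the set of rows $r$ for which some row in $[r,r+w/\eps]$ of the same box is threatened.

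Let $Z$ consist of $\sigma$, all offsets, and the contents of the pinned rows of $X$. Averaging over $\xi_0$ gives $\Ex|P|\le2C_0/\eps$, so
\begin{equation}\label{eq:cheap}
I(X;Z\mid Y)\le H(\sigma)+\Lambda\,\Ex|P|=O(\Lambda).
\end{equation}
Let $\bal,\bbe$ be conditionally independent copies of $X$ given $(Y,Z)$. They have the same obstacles and agree on the pinned rows. Since $\Lambda\le k/T$, for large $T$ we have $H(\bal\mid\bbe)\ge H(X\mid Y,Z)\ge\eps k/2$. Fano's inequality then gives
\begin{equation}\label{eq:distinct}
\Pr[\bal\ne\bbe]\ge\eps/5 .
\end{equation}

A left row $r$ is \emph{spoiled} if, for some cell $(r,c)$ that is not an obstacle, row $r$ of $\bal$ is not a subsequence of column $c$ of $\bbe$. For right rows, exchange $\bal$ and $\bbe$. Sums over $r$ run over both sides, and we write the arguments for the left one. Consider three events:
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
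\item more than $w$ rows are spoiled;
\item some row of $Q\setminus P$ is spoiled;
\item one of the first $w/\eps$ rows of some box is threatened.
\end{enumerate}

\begin{lemma}\label{lem:route}
If none of (B1)--(B3) occurs, then~\eqref{eq:pair} holds.
\end{lemma}
\begin{proof}
Embed the rows of $\bal$ in order in the columns of $\bbe$. For row $r$, try the first column $c(r)+g_r$, $g_r\ge0$, that comes after all columns used so far. If the row does not fit, we say that it \emph{fails}, and we use this column and the next, which always suffices. Thus $g_1=0$ and
\[
g_{r+1}\le\max\big\{0,\ g_r+\mathbf 1[r\text{ fails}]-(\lfloor\eps(r+1)\rfloor-\lfloor\eps r\rfloor)\big\}.
\]
A pinned row never fails, by (T2) for $\bbe$, since columns with index above $r$ are disjoint from row $r$.

We show by induction that every failing row is spoiled. Assume this for the rows before $r$. Then $g_1,\ldots,g_r\le w$, as (B1) does not occur. Suppose that $r$ fails and is not spoiled. Then $(r,c(r)+g_r)$ is an obstacle, so $r$ is threatened, and $g_r\ge1$ because $r$ is not pinned. As (B3) does not occur, the preceding $w/\eps$ rows lie in the same box, hence in $Q$. One of them fails, since otherwise the recursion would give $g_r=0$. That row is spoiled and not pinned, which is (B2), a contradiction.

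So $g_r\le w$ throughout, and no column beyond $(1+3\eps)R+w+1\le(1+4\eps)R$ is needed.
\end{proof}

\subsection{Bounding the bad events}
Let $\nu_r:=\law(X_r\mid Y)$ and $D_r:=\KL(\law(X_r\mid Y,Z)\,\|\,\nu_r)$, where $\KL$ is relative entropy. Thus $D_r$ is a function of $(Y,Z)$ that measures how much $Z$ reveals about row $r$.

\begin{lemma}\label{lem:spoiled}
For each row $r$, let $\mathcal E_r$ be an event determined by $Z$. Then
\[
\sum_r\Pr[\mathcal E_r\text{ and $r$ is spoiled}]\le\frac1m\sum_r\Ex[\mathbf 1_{\mathcal E_r}D_r]+o(1).
\]
\end{lemma}
\begin{proof}
Let $e_r\ge0$ be the supremum of $\sum_iI(X_{r,i};W\mid Y)-K\,I(X_r;W\mid Y)$ over all $W$ jointly distributed with $(X_r,Y)$. Take one such $W_r$ for each row, and generate them independently, each from its own $(X_r,Y)$. For $W=(W_r)_r$ we have $I(X;W\mid Y)\le\sum_rI(X_r;W_r\mid Y)$. So~\eqref{eq:stable} with $l=\lambda$ implies $\sum_re_r\le1$.

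Fix $r$. Let $\mathcal S$ be the event that $\mathcal E_r$ holds and $r$ is spoiled, and let $\pi:=\Pr[\mathcal S]$. On $\mathcal S$, apply Observation~\ref{obs:witness} to a cell $(r,c)$ that spoils $r$. As this cell is not an obstacle, we obtain a chain of $\eps m/2$ pairs $(i,i')$ such that mini-column $i'$ in column $c$ of $\bbe$ lies outside $\mathcal B_{r,i}$ and does not contain $\bal_{r,i}$ as a subsequence. Define $W=(W',W'')$ as follows. The variable $W'$ is $(Z,\bbe)$ on $\mathcal E_r$ and a dummy symbol otherwise. The variable $W''$ is $c$ together with this chain on $\mathcal S$, and a dummy symbol otherwise.

On $\mathcal S$, the value of $W$ confines each of $\eps m/2$ mini-rows to a set whose probability given $Y$ is below $1/L$. Hence
\[
\sum_iI(\bal_{r,i};W\mid Y)\ge\pi\,\frac{\eps m}2\log L=5Km\pi .
\]
On the other hand, $H(W'')\le1+\pi\log(2R\cdot8^m)\le1+4m\pi$. Given $(Y,Z,\bbe)$, the row $\bal_r$ has distribution $\law(X_r\mid Y,Z)$. Also, conditioning on an event of probability $u$ produces relative entropy at most $\log(1/u)$, and $u\log(1/u)\le1$. Applying this to the complement of $\mathcal E_r$ gives $I(\bal_r;W'\mid Y)\le\Ex[\mathbf 1_{\mathcal E_r}D_r]+1$. Since $(\bal,Y)$ is distributed as $(X,Y)$, we conclude that
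\[
5Km\pi\le K\big(\Ex[\mathbf 1_{\mathcal E_r}D_r]+2+4m\pi\big)+e_r .
\]
So $\pi\le(\Ex[\mathbf 1_{\mathcal E_r}D_r]+2+e_r)/m$. Summing over the $2R=o(m)$ rows finishes the proof.
\end{proof}

\emph{The event (B1):} By~\eqref{eq:stable} and~\eqref{eq:cheap}, $\sum_r\Ex D_r=h_\Lambda(Y)-h_\Lambda(Y,Z)=O(\Lambda)$. Since $\Lambda=\lambda m$, Lemma~\ref{lem:spoiled} shows that the expected number of spoiled rows is $O(1)$. So (B1) has probability $O(1/w)$.

\emph{The event (B3):} Averaging over $\xi_0$, a given row is threatened with probability $O(w/R)$. The event concerns $O(wR/T)$ rows, so it has probability $O(w^2/T)$.

\emph{The event (B2):} Fix a box $b$, and let $P_b\subseteq Q_b$ be the parts of $P$ and $Q$ in it. Let $V$ consist of $Y$, $\sigma$, all offsets other than $\xi_b$, and the contents of the pinned rows outside $b$. Then $\xi_b$ is independent of $(X,V)$, and $(Y,Z)$ carries the same information as $(V,\xi_b,X_{P_b})$. For $r$ in the box, let $X_{<r}$ denote the earlier rows of the box, and put
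\[
\Phi_r:=\Ex\big[\KL(\law(X_r\mid V,X_{<r})\,\|\,\nu_r)\ \big|\ V\big].
\]
Once $V$ and $\xi_b$ are fixed, so are $P_b$ and $Q_b$, and
\[
\Ex\Big[\sum_{r\in Q_b\setminus P_b}D_r\ \Big|\ V,\xi_b\Big]\le\KL\Big(\law(X_{Q_b}\mid V)\,\Big\|\bigotimes_{r\in Q_b}\nu_r\Big)\le\sum_{r\in Q_b}\Phi_r .
\]
Both inequalities follow from the chain rule and convexity. For the first, expose the rows of $P_b$ before the others. For the second, expose the rows in their natural order.

Let $q_r:=\Pr[r\in Q\mid V]$, which depends only on $\sigma$ and $\xi_0$. Averaging over $\xi_b$ gives $q_r=O(w^2/T)$, and averaging over $\xi_0$ gives $\Ex[q_r\mid\sigma]=O(w^2/R)$. We also have $\Ex[\Phi_r\mid\sigma,\xi_0]=\kappa_r+\iota_r$, where
\[
\kappa_r:=\Ex\big[\KL(\law(X_r\mid Y,\sigma,X_{<r})\,\|\,\nu_r)\ \big|\ \sigma\big]
\]
depends only on $\sigma$, and $\iota_r\ge0$ is the mutual information $I(X_r;V\mid Y,X_{<r})$ computed conditionally on the current values of $\sigma$ and $\xi_0$. Summing over all rows of all boxes, the chain rule and \eqref{eq:plateau}--\eqref{eq:cheap} give
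\begin{align*}
\sum_r\Ex\kappa_r&=h_\Lambda(Y)-h_{T\Lambda}(Y,\sigma)\le3k/T+KH(\sigma)+2=O(R\Lambda/T),\\
\sum_r\Ex\iota_r&\le h_{T\Lambda}(Y)-h_{T\Lambda}(Y,Z)=O(\Lambda).
\end{align*}
Therefore
\[
\Ex\sum_{r\in Q\setminus P}D_r\le\sum_r\Ex[q_r(\kappa_r+\iota_r)]\le O\Big(\frac{w^2}R\cdot\frac{R\Lambda}T\Big)+O\Big(\frac{w^2}T\cdot\Lambda\Big)=O\Big(\frac{w^2\Lambda}T\Big).
\]
By Lemma~\ref{lem:spoiled} with $\mathcal E_r=\{r\in Q\setminus P\}$, the event (B2) has probability $O(w^2/T)+o(1)$.

Choose $w$ large, then $T$, then $k$, so that the three events have total probability below $\eps/5$. By~\eqref{eq:distinct} and Lemma~\ref{lem:route}, with positive probability $\bal\ne\bbe$ and~\eqref{eq:pair} holds. This proves Proposition~\ref{prop:window}.\hfill$\square$

\section{Conclusion}\label{sec:concl}
The optimal redundancy for deletions localized in a window of length $k=o(n)$ is asymptotic to $\log n$ for $k\ll\log n$ and to $3k/2$ for $k\gg\log n$, and efficient codes attain it in both cases. For a burst it is $\log n+k+O(\log k)$. We have not determined the leading constant for localized deletions when $k=\Theta(\log n)$. There our upper and lower bounds differ by a factor of at most $5/3+o(1)$. A related open question is the coefficient of $k$ in the second-order term for $k\ll\log n$, which our results place between $1$ and $2$.

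\begin{thebibliography}{99}
\bibitem{L66} V. I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol. 10, 1966.
\bibitem{CJLW} K. Cheng, Z. Jin, X. Li, and K. Wu, ``Deterministic document exchange protocols, and almost optimal binary codes for edit errors,'' in \emph{Proc. FOCS}, 2018.
\bibitem{H19} B. Haeupler, ``Optimal document exchange and new codes for insertions and deletions,'' in \emph{Proc. FOCS}, 2019.
\bibitem{L67} V. I. Levenshtein, ``Asymptotically optimum binary code with correction for losses of one or two adjacent bits,'' \emph{Problemy Kibernetiki}, vol. 19, 1967.
\bibitem{Sch17} C. Schoeny, A. Wachter-Zeh, R. Gabrys, and E. Yaakobi, ``Codes correcting a burst of deletions or insertions,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{LP} A. Lenz and N. Polyanskii, ``Optimal codes correcting a burst of deletions of variable length,'' in \emph{Proc. ISIT}, 2020.
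\bibitem{KR} S. Kas Hanna and S. El Rouayheb, ``Codes for correcting localized deletions,'' arXiv:1711.01941.
\bibitem{BKPV} R. Bitar, S. Kas Hanna, N. Polyanskii, and I. Vorobyev, ``Optimal codes correcting localized deletions,'' in \emph{Proc. ISIT}, 2021, arXiv:2105.02298.
\bibitem{SLZG} Y. Sun, Z. Lu, Y. Zhang, and G. Ge, ``Asymptotically optimal codes for $(t,s)$-burst error,'' \emph{IEEE Trans. Inf. Theory}, vol. 71, 2025.
\bibitem{YSG} Z. Ye, Y. Sun, and G. Ge, ``Correcting bursty/localized deletions: A new error-position-estimation code,'' arXiv:2507.04797.
\bibitem{YG} Z. Ye and G. Ge, ``Substring edit correcting codes and optimal single burst-deletion correcting codes,'' arXiv:2610.05696.
\bibitem{LGF} Y. Li, R. Gabrys, and F. Farnoud, ``Constructing low-redundancy codes via distributed graph coloring,'' arXiv:2512.04197.
\bibitem{SGB} J. Sima, R. Gabrys, and J. Bruck, ``Syndrome compression for optimal redundancy codes,'' in \emph{Proc. ISIT}, 2020.
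\bibitem{FW} N. J. Fine and H. S. Wilf, ``Uniqueness theorems for periodic functions,'' \emph{Proc. Amer. Math. Soc.}, vol. 16, 1965.
\bibitem{KK} D. Kempa and T. Kociumaka, ``String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure,'' in \emph{Proc. STOC}, 2019.
\bibitem{AGLP} B. Awerbuch, A. V. Goldberg, M. Luby, and S. A. Plotkin, ``Network decomposition and locality in distributed computation,'' in \emph{Proc. FOCS}, 1989.
\bibitem{Cover} T. M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
\bibitem{Rag} P. Raghavan, ``Probabilistic construction of deterministic algorithms: Approximating packing integer programs,'' \emph{J. Comput. Syst. Sci.}, vol. 37, 1988.
\bibitem{Tao} T. Tao, ``Szemer\'edi's regularity lemma revisited,'' \emph{Contrib. Discrete Math.}, vol. 1, 2006.
\bibitem{Mon} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.
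\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
\end{thebibliography}
\end{document}
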